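\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}[1]{\mathrm{StMod}_{#1}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Gradings on endotrivial modules, Dade's theorem, and torus actions}
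\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dade's theorem that every endotrivial module for
an abelian $p$-group is stably a suspension of the trivial module. After a field
extension, an endotrivial module admits a grading, and the theorem follows by
inspecting the lowest and highest degrees of a suitable syzygy. The argument
applies to any finite $p$-group with a nontrivial cyclic direct factor. We also
give a short proof, without Galois descent, of Mathew's theorem on the homotopy
fixed points of a torus acting on the stable module $\infty$-category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Endotrivial modules}

Fix a field $k$ of characteristic $p>0$ and a nontrivial finite $p$-group $G$.
We write $\st{G}$ for the category of $kG$-modules modulo the maps that factor
through a projective, and also for its $\infty$-categorical enhancement. Its
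suspension $\Sigma$ is inverse to the operation of taking syzygies.

\begin{definition}
A finite-dimensional $kG$-module $M$ is \textbf{endotrivial} if $\End_k(M)$,
with the conjugation action, is the direct sum of the trivial module $k$ and a
free module. Equivalently, $M\otimes_k M^\vee\simeq k$ in $\st{G}$.
\end{definition}

The modules $\Sigma^s k$ have this property, and for abelian groups there are
no others.

\begin{theorem}[{Dade \cite[Th.~10.1]{Dade}}]
\label{thm:dade}
For $G$ abelian, each endotrivial $kG$-module is isomorphic in $\st{G}$ to
$\Sigma^s k$ for some $s\in\Z$.
\end{theorem}

Dade's paper is also the source of the test for projectivity by shifted cyclic
subgroups. The case $C_p\times C_p$ was revisited by Carlson \cite{Carlson}, and
the classification for all $p$-groups is due to Carlson--Th\'evenaz
\cite{CT04,CT05}.

\subsection{Torus actions}

Mathew \cite{Mathew} found a homotopy-theoretic route to
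Theorem~\ref{thm:dade}. It passes through the following result, which we state
more precisely as Theorem~\ref{thm:torusfull}.

\begin{theorem}[{Mathew \cite[Th.~1.3]{Mathew}}]
\label{thm:torus}
For $G$ abelian of rank $n$, the symmetric monoidal $\infty$-category $\st{G}$
carries an action of the torus $\mathbb{T}^n$ whose homotopy fixed points are
the modules over the Tate construction $k^{t\mathbb{T}^n}$.
\end{theorem}

In \cite{Mathew} this is obtained by descent along a Galois extension of
$\mathbf{E}_\infty$-rings. To deduce Theorem~\ref{thm:dade}, one then shows by
obstruction theory in the spectrum of units that invertible objects descend, and
computes the Picard group of $k^{t\mathbb{T}^n}$ by a spectral sequence over a
derived projective space.

We give short proofs of both theorems, independent of each other and of the
results of \cite{Mathew}. We do not treat the localized variant of Dade's
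theorem or the application to localizing subcategories found there.

\subsection{Our approach}

The cyclic case of Theorem~\ref{thm:dade} is a dimension count. Otherwise
$G=H\times C$, with $H\neq1$ and $C=\langle g\rangle$ of order $q>1$. Grade
$kG=kH[x]/(x^q)$ by placing $kH$ in degree zero and $x=g-1$ in degree one. The
proof has three steps.
\begin{enumerate}
\item An endotrivial module $M$ is unchanged, up to isomorphism, when $x$ is
rescaled generically. The generalized eigenspaces of such an isomorphism grade
$M$.
\item Exactly one homogeneous component of $M$ fails to be free over $H$, say in
degree $d$. Exactly one Jordan block of $x$ has size less than $q$, and it
occupies an interval $I$ of degrees. As we run through the suspensions of $M$,
the integer $d$ stays fixed while the intervals $I$ partition $\Z$. So we can
arrange that $d\in I$.
\item If $d\in I$, then a lowest or highest degree outside $I$ produces a free
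summand. Once the free summands are removed, what remains is one-dimensional.
\end{enumerate}
The tools are the Jordan normal form and the basic properties of free
$kG$-modules. We need no cohomology rings, support varieties, shifted subgroups
or induction on the rank. Nor do we need $H$ to be abelian; in that generality
the conclusion is known from \cite{CT04,CT05}.

The ingredients have precedents. The rigidity of endotrivial modules behind step
(1) appears in Alperin's lifting theorem \cite{Alperin}, in the finiteness and
twisting results of Carlson--Nakano \cite{CN}, and in the computation of
deformation rings by Bleher--Chinburg--Soto \cite{BCS}. That rigid modules can be
graded is a familiar principle; see for instance Keller--Murfet--Van den Bergh
\cite{KMV}. The closest antecedent of steps (2) and (3) is the work of
Adams--Priddy \cite{AP} on invertible graded modules over an exterior algebra,
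and our $d$ and $I$ play the role of the degrees of the Margolis homology
groups. We do not know an earlier proof of Dade's theorem that combines these
ideas.

For Theorem~\ref{thm:torus} we keep Mathew's action, which goes back to
\cite[\S9]{Galois}, and replace the descent theory with one observation. The
equivariant object induced from the unit is a compact generator for formal
reasons, and it is a sum of shifts of the unit because certain Euler classes are
divisible by $p$. This use of an induced object is in the spirit of the
unipotence results of Mathew--Naumann--Noel \cite{MNN}.

\section{Gradings on endotrivial modules}

\subsection{Generalities}
\label{sec:gen}

In this section and the next, modules over a group algebra with field
coefficients are finite-dimensional. We use the following textbook facts. The
algebra $kG$ is local and self-injective, so free, projective and injective
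modules coincide, and every one-dimensional module is trivial. The socle of $kG$
is spanned by $\nu_G=\sum_{\gamma\in G}\gamma$. Hence an element $m$ with
$\nu_Gm\neq0$ generates a free direct summand of rank one. It follows that
removing a maximal free summand from $M$ leaves a module of dimension
\begin{equation}
\label{eq:core}
\dim M-|G|\cdot\dim \nu_GM .
\end{equation}
Endotriviality is preserved by stable isomorphism, by $\Sigma^{\pm1}$, by
restriction to subgroups, and by field extension.

\begin{lemma}
\label{lem:one}
Let $M$ be endotrivial and let $P\leq G$ be a nontrivial subgroup. In any direct
sum decomposition of $M$ as a $kP$-module, exactly one summand is not free.
\end{lemma}
\begin{proof}
The stable endomorphism ring of $M$ over $P$ is
$\widehat{H}^0(P;\End_k(M))\cong\widehat{H}^0(P;k)=k$. In this ring, the
projections onto the nonfree summands are nonzero orthogonal idempotents with
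sum $1$.
\end{proof}

\subsection{Construction of a grading}

From here through Section~\ref{sec:aligned}, we suppose that $G=H\times C$,
where $H\neq 1$ and $C=\langle g\rangle$ has order $q>1$. We put $x=g-1$, so that
\[ kG=kH[x]/(x^q),\qquad \nu_G=\nu_H\,x^{q-1}. \]

\begin{definition}
A \textbf{grading} on a $kG$-module $M$ is a decomposition
$M=\bigoplus_{i\in\Z}M_i$ into $kH$-submodules with $xM_i\subset M_{i+1}$. A
\textbf{graded free} module is a finite sum of copies of
$kG=\bigoplus_{i=0}^{q-1}kH\,x^i$ with shifted gradings.
\end{definition}

\begin{proposition}
\label{prop:grading}
Let $K$ be an algebraic closure of $k((t))$. If $M$ is an endotrivial
$kG$-module, then the $KG$-module $K\otimes_kM$ admits a grading.
\end{proposition}
\begin{proof}
Put $\cO=k[[t]]$ and $\lambda=1+t$. Let $M'$ be the $\cO H$-module
$\cO\otimes_kM$ with $g$ acting as $1+\lambda x$. This is an $\cO G$-module,
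since $x$ commutes with $H$ and $(1+\lambda x)^q=1$. Give
\[ E=\Hom_{\cO}(\cO\otimes_kM,\,M') \]
the conjugation action of $G$. Then $E/tE=\End_k(M)\cong k\oplus(kG)^r$ for some
$r$.

Lifting a basis of the free summand gives a map $(\cO G)^r\to E$ which is
injective modulo $t$. It is therefore injective, with cokernel free of rank one
over $\cO$. The action of $G$ on the cokernel is trivial, because $1$ is the only
$p$-power root of unity in $\cO$. As $H^1(G;\cO G)=0$, we conclude that
$E\cong\cO\oplus(\cO G)^r$. In particular, $E^G\to(E/tE)^G$ is surjective.

Lift $\mathrm{id}_M$ to $\varphi\in E^G$. Then $\varphi$ is an $\cO$-linear
automorphism of $\cO\otimes_kM$ which commutes with $H$ and satisfies
\[ \varphi x=\lambda x\varphi . \]
For $\mu\in K^\times$, let $W_\mu\subset K\otimes_kM$ be the generalized
$\mu$-eigenspace of $\varphi$. It is stable under $H$, and the identity
$(\varphi-\lambda\mu)x=\lambda x(\varphi-\mu)$ shows that
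$xW_\mu\subset W_{\lambda\mu}$. Since $\lambda$ has infinite order in
$K^\times$, there is a function $\delta\colon K^\times\to\Z$ with
$\delta(\lambda\mu)=\delta(\mu)+1$ for all $\mu$. Placing $W_\mu$ in degree
$\delta(\mu)$ gives the grading.
\end{proof}

\section{Proof of Dade's theorem}

\subsection{Two invariants}

For $a\leq b\leq a+q-1$, let $J[a,b]$ be the graded $kC$-module with basis
$m,xm,\dots,x^{b-a}m$ in degrees $a,\dots,b$, where $x^{b-a+1}m=0$. We call it a
\emph{block}. It is free exactly when its size $b-a+1$ equals $q$. By the graded
form of Jordan's theorem, every graded $kC$-module is a direct sum of blocks,
with uniquely determined multiplicities.

\begin{definition}
Let $M$ be a graded endotrivial $kG$-module. Lemma~\ref{lem:one}, applied to $H$
and to $C$, allows us to define:
\begin{enumerate}
\item $d(M)$, the unique degree $i$ for which $M_i$ is not free over $kH$;
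\item $I(M)=[a,b]\subset\Z$, where $J[a,b]$ is the unique nonfree block of $M$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:align}
Every graded endotrivial module $M$ has a suspension $\Sigma^sM$, $s\in\Z$,
represented by a graded module $N$ with $d(N)\in I(N)$.
\end{proposition}
\begin{proof}
Every graded module is a quotient of a graded free module. It also embeds in
one, as we see by taking linear duals with respect to the anti-automorphism of
$G$ that inverts the elements of $H$ and fixes $g$. So there are graded
endotrivial modules $M^{j}\simeq\Sigma^{-j}M$ for $j\in\Z$, and graded exact
sequences
\begin{equation}
\label{eq:syz}
0\to M^{j+1}\to F^j\to M^{j}\to0
\end{equation}
with $F^j$ graded free.

In each degree $i$, the middle term of \eqref{eq:syz} is free over $kH$. If
either outer term is free, the sequence splits over $kH$ in that degree and the
other is free too. Thus $d(M^j)$ is independent of $j$.

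Now let $I(M^j)=[a,b]$. Over $kC$, compare \eqref{eq:syz} with
\[ 0\to J[b+1,a+q-1]\to J[a,a+q-1]\to J[a,b]\to0 . \]
Schanuel's lemma for graded modules gives $I(M^{j+1})=[b+1,a+q-1]$. Each of the
nonempty intervals $I(M^j)$ therefore begins immediately after the previous one
ends. They cover $\Z$, so one of them contains the common value of $d$.
\end{proof}

\begin{example}
For $M=k$ in degree zero, we have $d=0$, and the intervals are
\[ \dots,\ [-q,-q],\ [1-q,-1],\ [0,0],\ [1,q-1],\ [q,q],\ \dots \]
\end{example}

\subsection{The extreme degrees}
\label{sec:aligned}

\begin{proposition}
\label{prop:trivial}
A graded endotrivial module $M$ with $d(M)\in I(M)$ is the direct sum of $k$ and
a free module.
\end{proposition}
\begin{proof}
If $\nu_GM\neq0$, choose a homogeneous $m$ with $\nu_Gm\neq0$. Then $kGm$ is
graded free. It is a graded direct summand, because the degree zero component of
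a $kG$-linear retraction $M\to kGm$ is again such a retraction. Removing it
changes neither $d(M)$ nor $I(M)$. We may thus assume that $\nu_GM=0$. Write
$I(M)=[a,b]$, and note that $M_i$ is free over $kH$ for all $i\notin[a,b]$.

Let $i$ be the lowest degree of $M$, and suppose $i<a$. Then $M_i$ is nonzero and
free over $kH$, so $\nu_HM_i\neq0$. Every block meeting degree $i$ is free and
begins there, so $x^{q-1}$ is injective on $M_i$. Hence
$\nu_GM_i=x^{q-1}\nu_HM_i\neq0$, a contradiction.

Let $j$ be the highest degree of $M$, and suppose $j>b$. Again
$\nu_HM_j\neq0$. Every block meeting degree $j$ is free and ends there, so
$M_j=x^{q-1}M_{j-q+1}$. Hence $\nu_GM_{j-q+1}=\nu_HM_j\neq0$, a contradiction.

So $M$ is concentrated in $[a,b]$. This interval is too short to hold a free
block, whence $M=J[a,b]$ over $kC$ and $\dim M_i\leq1$ for all $i$. As $H\neq1$,
a one-dimensional $kH$-module is not free. Therefore $M=M_{d(M)}$, which is
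one-dimensional.
\end{proof}

\subsection{Dade's theorem}

A nontrivial abelian $p$-group has a nontrivial cyclic direct factor, so the
following contains Theorem~\ref{thm:dade}.

\begin{theorem}
Let $G=H\times C$, where $H$ is any finite $p$-group and $C$ is a cyclic
$p$-group of order $q>1$. Over any field $k$ of characteristic $p$, every
endotrivial $kG$-module $M$ is stably isomorphic to $\Sigma^sk$ for some
$s\in\Z$.
\end{theorem}
\begin{proof}
Suppose first that $H=1$. By Lemma~\ref{lem:one}, we may take $M=k[x]/(x^e)$
with $0<e<q$. Write $\End_k(M)\cong k\oplus(kG)^r$. Comparing dimensions gives
$e^2=1+rq$, and comparing dimensions of invariants gives $e=1+r$. Hence
$(e-1)(e+1-q)=0$, so $M$ is $k$ or $\Sigma k$.

Suppose now that $H\neq1$. By Proposition~\ref{prop:grading}, $K\otimes_kM$ can
be graded. Propositions~\ref{prop:align} and~\ref{prop:trivial}, applied over
$K$, give an integer $s$ such that $K\otimes_k\Sigma^{-s}M$ is the sum of $K$ and
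a free module. The number \eqref{eq:core} is unchanged by field extension, so it
equals $1$ for $\Sigma^{-s}M$. That is, $\Sigma^{-s}M\simeq k$.
\end{proof}

\begin{remark}
Allowing infinite-dimensional modules adds nothing to the Picard group. The unit
of $\st{G}$ is compact, hence so is any invertible object, and it is standard
that the compact objects are represented by finite-dimensional modules. Thus
$\mathrm{Pic}(\st{G})$ is generated by $\Sigma k$.
\end{remark}

\section{Torus actions on stable module categories}

\subsection{Generalities}

We first fix a model for the stable module $\infty$-category that also makes
sense for a torus. Let $\Gamma$ be a finite $p$-group or a torus, and put
\[ \cP_\Gamma=\fun(B\Gamma,\perf(k)). \]
The unit $k$ generates $\cP_\Gamma$ as a thick subcategory. Indeed, each object
has a finite Postnikov filtration, and each finite-dimensional representation of
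$\pi_0\Gamma$ is an iterated extension of trivial ones. The regular
representation $k[\Gamma]=C_*(\Gamma;k)\in\cP_\Gamma$ corepresents evaluation at
the basepoint.

\begin{definition}
We let $\st{\Gamma}$ be the quotient of $\ind(\cP_\Gamma)$ by the localizing
subcategory generated by $k[\Gamma]$. This subcategory is an ideal, as the unit
generates. So $\ind(\cP_\Gamma)\to\st{\Gamma}$ is a symmetric monoidal
localization, and its local objects form the right orthogonal
$k[\Gamma]^\perp$.
\end{definition}

For finite $\Gamma$ this is the usual stable module $\infty$-category, by
Rickard's identification of the stable category of finite-dimensional modules
with $D^b(k\Gamma)/\perf(k\Gamma)$ \cite{Rickard}; see \cite{BK} for the
Ind-completed version.

For a principal circle bundle over $B\Gamma$ with Euler class $e$, the local
system $Z\in\cP_\Gamma$ of chains on the fibers sits in the Gysin cofiber
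sequence
\begin{equation}
\label{eq:gysin}
Z\to k\xrightarrow{\ e\ }\Sigma^2k .
\end{equation}
Let $\Gamma$ be a torus. Since the unit is a compact generator, we have
$\ind(\cP_\Gamma)\simeq\md(k^{h\Gamma})$ as symmetric monoidal
$\infty$-categories \cite[Prop.~7.1.2.7]{HA}. Here
$\pi_*k^{h\Gamma}=k[c_1,\dots,c_n]$, where the $c_i$ are the Euler classes of the
coordinate characters. By \eqref{eq:gysin}, $k[\Gamma]$ corresponds to a shift of
the iterated cofiber $k^{h\Gamma}/(c_1,\dots,c_n)$. The Tate construction
$k^{t\Gamma}$ is by definition the localization of $k^{h\Gamma}$ away from this
compact object, so $\st{\Gamma}\simeq\md(k^{t\Gamma})$.

\subsection{The action}

\begin{construction}[{Mathew \cite[\S3]{Mathew}}]
\label{con:action}
Let $G$ be an abelian $p$-group of rank $n$, and choose an exact sequence
$0\to L'\to L\to G\to0$ with $L\cong\Z^n$. Put $T=BL$ and $S=BL'$; both are
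$n$-tori. The topological abelian group $BG$ acts on itself by translation, and
hence on the symmetric monoidal $k$-linear $\infty$-category $\ind(\cP_G)$. Being
connected, it preserves every equivalence class of objects, so the action passes
to $\st{G}$. We let $T$ act through the homomorphism $T\to BG$.

There is a fiber sequence
\[ T\to BG\xrightarrow{\ \pi\ }BS\to BT, \]
whose last map is induced, up to sign, by $L'\subset L$. Thus $\pi$ is a
principal $T$-bundle and $BS=(BG)_{hT}$. Consequently $\cP_G^{hT}=\cP_S$, with
forgetful functor $\pi^*$. Its left adjoint $\pi_!$ is the left Kan extension,
which preserves perfect values because $T$ is a finite complex.
\end{construction}

\begin{lemma}
\label{lem:split}
In $\cP_S$ we have $\pi_!k\simeq(k\oplus\Sigma k)^{\otimes n}$ and
$\pi_!(k[G])\simeq k[S]$.
\end{lemma}
\begin{proof}
The object $\pi_!k$ is the local system of chains on the fibers of $\pi$. A basis
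of $L$ exhibits $\pi$ as a fiber product of $n$ circle bundles. Their Euler
classes in $H^2(BS;\Z)=\Hom(L',\Z)$ are, up to sign, the coordinate functions of
$L$ restricted to $L'$. Since $G$ has rank $n$, we have $L'\subset pL$, so these
classes vanish with coefficients in $k$. The sequences \eqref{eq:gysin} therefore
split, and the K\"unneth formula gives the first equivalence. The second holds
because both sides corepresent evaluation at the basepoint.
\end{proof}

\subsection{The homotopy fixed points}

\begin{theorem}
\label{thm:torusfull}
The action of $T$ on $\st{G}$ from Construction~\ref{con:action} extends to
$BG$, and there are symmetric monoidal $k$-linear equivalences
\[ \st{G}^{hT}\simeq\st{S}\simeq\md(k^{tS}). \]
\end{theorem}
\begin{proof}
Only the first equivalence remains to be proved. Let $\cD=\ind(\cP_G)^{hT}$. The
forgetful functor $U\colon\cD\to\ind(\cP_G)$ is conservative and preserves
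colimits, and $\cP_S=\cP_G^{hT}$ is the full subcategory of objects that $U$
sends into $\cP_G$. The functor $U$ has a left adjoint $V$, the relative left Kan
extension along $*\to BT$ \cite[\S4.3]{HTT}, and
\[ UVX\simeq\operatorname*{colim}_{\tau\in T}\ \tau\cdot X . \]
This colimit is finite, so $V$ takes $\cP_G$ into $\cP_S$. It therefore restricts
to the left adjoint $\pi_!$ of $\pi^*$.

Since $k$ is a compact generator of $\ind(\cP_G)$, the two properties of $U$ show
that $Vk=\pi_!k$ is a compact generator of $\cD$. By Lemma~\ref{lem:split} it is
a finite sum of shifts of the unit, so the unit is itself a compact generator.
The thick subcategory generated by the unit is $\cP_S$. Hence the symmetric
monoidal inclusion $\cP_S\subset\cD$ extends to an equivalence
$\ind(\cP_S)\simeq\cD$.

The localization $\ind(\cP_G)\to\st{G}$ and its fully faithful right adjoint are
$T$-equivariant. They induce a symmetric monoidal localization
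$\cD\to\st{G}^{hT}$, whose local objects are those $Y$ with $UY\in k[G]^\perp$.
By adjunction and Lemma~\ref{lem:split}, this condition says that
$Y\in k[S]^\perp$. These are exactly the local objects for
$\ind(\cP_S)\to\st{S}$, so the two localizations agree.
\end{proof}

\end{document}
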